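\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Spectra of complex algebro-geometric potentials]{An elementary proof of the Batchenko--Gesztesy theorem on the spectra of complex algebro-geometric KdV potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batchenko and Gesztesy determined the spectrum of $H=-d^2/dx^2+V$ in $L^2(\bbR)$ when $V$ is a complex-valued quasi-periodic solution of a stationary KdV equation with nonsingular spectral curve. We give a short, self-contained proof of their full theorem which uses no theta functions, Abel map, or homology bases.

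The main step shows that the logarithm of the size of the Baker--Akhiezer function is additive in $x$ up to a bounded error. This follows from Liouville's theorem and the fact that the polynomial defining the curve has odd degree. The resulting growth rate is a harmonic function, and its zero set is the spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider the Schr\"odinger operator
\begin{equation}
H=-\frac{d^2}{dx^2}+V,\quad \dom(H)=H^{2,2}(\bbR),
\end{equation}
in $L^2(\bbR)$. When $V$ is a real-valued quasi-periodic solution of a stationary Korteweg--de Vries (KdV) equation, the spectrum $\sigma(H)$ is made up of finitely many compact intervals and a half-line; see Novikov \cite{No74}, Its and Matveev \cite{IM75}, and the account in \cite[Ch.~1]{GH03}. When $V$ is complex-valued and periodic, Serov \cite{Se60} and Rofe-Beketov \cite{Ro63} showed by Floquet theory that $\sigma(H)$ is a union of analytic arcs. The case of complex-valued quasi-periodic stationary KdV solutions, where there is no monodromy matrix, was settled by Batchenko and Gesztesy \cite{BG05}. This paper gives an elementary proof of their theorem.

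The statement requires some notation. A solution $V$ of the $n$th stationary KdV equation comes with monic polynomials $F(z,x)$ and $R(z)$ in $z$, of degrees $n$ and $2n+1$ (see Section \ref{s2}). We assume that
\begin{equation}\label{simple}
R(z)=\prod_{m=0}^{2n}(z-E_m)\ \text{ with $E_0,\dots,E_{2n}$ distinct}.
\end{equation}
The affine curve $\calK=\{(z,y)\in\bbC^2\,|\,y^2=R(z)\}$ is then a connected Riemann surface, and we put
\begin{equation}
g(P,x)=\frac{iF(z,x)}{2y},\quad P=(z,y)\in\calK.
\end{equation}
For $z\notin\sigma(H)$ and the appropriate sign of $y$, this is the diagonal Green's function of $H$ (see \eqref{green}). Let $\langle f\rangle=\lim_{T\to\infty}(2T)^{-1}\int_{-T}^Tf(x)\,dx$ be the mean value of an almost periodic function $f$, and define $\wti\lambda_1,\dots,\wti\lambda_n\in\bbC$ by
\begin{equation}\label{meang}
\langle g(P,\cdot)\rangle=\frac{i}{2y}\prod_{j=1}^n\big(z-\wti\lambda_j\big).
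\end{equation}
As in \cite[Remark 3.7]{BG05}, $\langle g(P,\cdot)^{-1}\rangle$ is an actual mean value for large $|z|$ and is defined elsewhere by analytic continuation. Lemma \ref{lmean} will show that its real part depends, up to sign, only on $z$. Hence the set
\begin{equation}
\Sigma=\big\{z\in\bbC\,\big|\,\Re\big\langle g(P,\cdot)^{-1}\big\rangle=0 \text{ for } P=(z,y)\in\calK\big\}
\end{equation}
is well-defined. We write $\sigma_{\rm p}$, $\sigma_{\rm r}$, $\sigma_{\rm c}$, $\sigma_{\rm ap}$ for the point, residual, continuous, and approximate point spectrum. The essential spectrum $\sigma_{\rm e}(H)$ consists of those $z$ for which $H-z$ has an infinite-dimensional kernel or a nonclosed range.

\begin{theorem}[Batchenko and Gesztesy {\cite[Theorem 1.1]{BG05}}]\label{main}
Let $V$ be a complex-valued solution of the $n$th stationary KdV equation for which \eqref{simple} holds. Suppose $V$ is quasi-periodic or, more generally, Bohr almost periodic. Then:\\
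$(i)$ $\sigma_{\rm p}(H)=\sigma_{\rm r}(H)=\emptyset$ and $\sigma(H)=\sigma_{\rm c}(H)=\sigma_{\rm e}(H)=\sigma_{\rm ap}(H)$.\\
$(ii)$ $\sigma(H)=\Sigma$, and this is also the conditional stability set, that is, the set of $z$ for which $-f''+Vf=zf$ has a solution $0\neq f\in L^\infty(\bbR)$.\\
$(iii)$ Every $z\in\sigma(H)$ satisfies
\begin{equation}\label{strip}
\inf\Im V\leq\Im z\leq\sup\Im V,\quad \Re z\geq\inf\Re V.
\end{equation}
$(iv)$ $\sigma(H)$ is the union of finitely many compact simple analytic arcs and one semi-infinite simple analytic arc. All finite endpoints are among the $E_m$ and the $\wti\lambda_j$. The semi-infinite arc is asymptotic to $\langle V\rangle+[0,\infty)$; near infinity it has a parameterization
\begin{equation}\label{tail}
z=s+i\Im\langle V\rangle+O(s^{-1}),\quad s\uparrow\infty.
\end{equation}
$(v)$ Each $E_m$ lies in $\sigma(H)$. If exactly $N\geq0$ of the $\wti\lambda_j$ equal $E_m$, then exactly $2N+1$ arcs issue from $E_m$, and neighboring arcs form the angle $2\pi/(2N+1)$.\\
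$(vi)$ Spectral arcs can cross. The crossing points are exactly those $\wti\lambda_j$ which belong to $\Sigma\backslash\{E_0,\dots,E_{2n}\}$. If exactly $N\geq 1$ of the $\wti\lambda_j$ equal such a point, then $2N+2$ arcs issue from it, and neighboring arcs form the angle $\pi/(N+1)$.\\
$(vii)$ $\bbC\backslash\sigma(H)$ is path-connected.
\end{theorem}

In \cite{BG05} the potential is quasi-periodic and the error in \eqref{tail} is $O(s^{-1/2})$. The form above costs nothing extra.

The difficulty in Theorem \ref{main} is to produce a \emph{bounded} solution for each $z\in\Sigma$. Averaging alone only gives subexponential growth, since the integral of a quasi-periodic function with mean zero may be unbounded. Batchenko and Gesztesy use the theta function formula for the Baker--Akhiezer function $\psi$, the linearization of the Dirichlet divisor by the Abel map, and a homology basis in which the flow has a real direction. They derive the existence of this basis from the Its--Matveev formula and the theory of periods of meromorphic functions of several variables \cite[App.~B]{BG05}. Their treatment of Jacobi operators \cite{BG05a} takes the same route, and we know of no other proof in the quasi-periodic case.

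We replace all of this by one estimate: the function $\ell=\log\max(|\psi|,|\psi'|)$ satisfies
\begin{equation}\label{quasi}
\sup_{x,t\in\bbR}|\ell(P,x+t)-\ell(P,x)-\ell(P,t)|<\infty.
\end{equation}
It implies that $\ell(P,x)=u(P)x+O(1)$ with $u$ harmonic on $\calK$, and every part of the theorem can be read off from $u$.

To our knowledge, the proof of \eqref{quasi} and its use here are new. The other ingredients are known in substance, although we prove what we need. The polynomial formalism of Section \ref{s2} is that of \cite[Ch.~1]{GH03}; it rests on the differential equation for products of solutions used by Hermite and Appell \cite{Ap80}. Cancelling the essential singularities of Baker--Akhiezer functions against each other is a standard device (see, e.g., \cite{Kr77}). The passage from an almost additive function to an additive one is due to Hyers \cite{Hy41}, and subharmonicity of growth rates is familiar from Craig and Simon \cite{CS83}. The function $w=-\frac12\langle g^{-1}\rangle$ and the identity $dw/dz=\langle g\rangle$ go back to Johnson and Moser \cite{JM82}. In genus one, $u$ is the explicit function studied by Haese-Hill, Halln\"as, and Veselov \cite{HHV17}. Once $u$ is available, we follow the plan of \cite[Sect.~4]{BG05} in shortened form; for the link between growth of solutions and spectrum see also Eastham \cite[Sect.~5.3]{Ea73} and Johnson \cite{Jo86}.

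Section \ref{s2} introduces $F$, $R$, and $\psi$. Section \ref{s3} proves \eqref{quasi} and relates $u$ to the diagonal Green's function. Section \ref{s4} deduces Theorem \ref{main}, and Appendix \ref{sA} verifies a known example of a crossing.

\section{The stationary KdV hierarchy and the Baker--Akhiezer function}\label{s2}

In this section we set up the polynomial formalism and show that its coefficients are almost periodic. Primes denote $x$-derivatives, and $|\cdot|$ is the maximum norm on $\bbC^d$. The Bohr almost periodic functions form a closed, translation invariant subalgebra $AP(\bbR)$ of the bounded uniformly continuous functions. An element $f$ is invertible in it if $\inf|f|>0$, and the mean value is a bounded linear functional on it. We need no other facts about almost periodicity.

A function $V\in C^\infty(\bbR)$ solves the $n$th stationary KdV equation if there are functions $f_0=1,f_1,\dots,f_{n+1}$ with
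\[
f_{j+1}'=-\tfrac14f_j'''+Vf_j'+\tfrac12V'f_j\quad(0\leq j\leq n),\qquad f_{n+1}'=0.
\]
In terms of $F(z,x)=\sum_{j=0}^nf_{n-j}(x)z^j$, this says $F'''=4(V-z)F'+2V'F$. Put $G=\frac12F''+(z-V)F$. Then $X=(F,F',G)$ solves the first-order linear system given by
\begin{equation}\label{system}
F''=2G+2(V-z)F,\quad G'=(V-z)F'.
\end{equation}
Differentiation shows that
\begin{equation}\label{defR}
R=FG-\tfrac14(F')^2
\end{equation}
does not depend on $x$. This defines the monic polynomial $R$ of degree $2n+1$.

\begin{hypothesis}\label{hyp}
$V\in C^\infty(\bbR)\cap AP(\bbR)$ solves the $n$th stationary KdV equation, and the zeros of $R$ are simple.
\end{hypothesis}

If $a$ and $b$ are solutions of
\begin{equation}\label{ode}
f''=(V-z)f,
\end{equation}
then $a\odot b=(ab,\,a'b+ab',\,a'b')$ also solves the system \eqref{system}. If $a,b$ are linearly independent, then so are $a\odot a$, $a\odot b$, $b\odot b$, and these three span its solution space.

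\begin{lemma}\label{lX}
Assume Hypothesis \ref{hyp}. Then the coefficients of $X$, viewed as a polynomial in $z$, are almost periodic. Moreover, $|X(z,x)|$ is bounded away from zero for $x\in\bbR$ and $z$ in any compact set.
\end{lemma}

\begin{proof}
By Lagrange interpolation, the coefficients of $X$ are linear combinations, with constant weights, of the functions $X(z,\cdot)$ at any $n+2$ distinct points $z$. We use this twice. First, Gronwall's inequality for \eqref{system} at $z=0,\dots,n+1$ yields a number $c>0$, \emph{independent of $z$}, such that
\begin{equation}\label{crude}
X(z,x)=O\big(e^{c|x|}\big)\ \text{ as $|x|\to\infty$, for each $z\in\bbC$}.
\end{equation}

Now let $z=-\kappa^2$ with $\kappa>1+c+\|V\|_\infty$. The two maps
\[
p\mapsto\pm\int_0^\infty e^{-2\kappa s}\,(V-p^2)(\,\cdot\mp s)\,ds
\]
send the closed unit ball of $AP(\bbR)$ into itself, with Lipschitz constant at most $1/\kappa$. Their fixed points satisfy $p_\pm'\pm2\kappa p_\pm=V-p_\pm^2$. With $m_\pm=\pm\kappa+p_\pm$, the functions $e_\pm(x)=\exp\int_0^xm_\pm$ therefore solve \eqref{ode}. Since $|m_+-m_-|\geq2\kappa-2$ and the Wronskian $e_+e_-(m_+-m_-)$ is constant,
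\[
e_+\odot e_-=\frac{\rm const}{m_+-m_-}\,(1,\,m_++m_-,\,m_+m_-)
\]
is almost periodic. On the other hand, $|e_\pm(x)|^2\geq e^{2(\kappa-1)|x|}$ for $\pm x\geq0$, and $e_\pm$ is bounded on the opposite half-line. By \eqref{crude}, neither $e_+\odot e_+$ nor $e_-\odot e_-$ can occur in the expansion of $X(z,\cdot)$. So $X(z,\cdot)$ is almost periodic, and interpolation at $n+2$ such points $z$ proves the first claim.

In particular, $X$ and $\partial_zX$ are bounded for $x\in\bbR$ and $z$ in a compact set. There \eqref{defR} and its $z$-derivative give $|R(z)|+|\partial_zR(z)|\leq C|X(z,x)|$. The left side never vanishes, which proves the second claim.
\end{proof}

By Lemma \ref{lX} we may fix $r>\max_m|E_m|$ such that
\begin{equation}\label{large}
|z^{-n}F(z,x)-1|\leq\tfrac12,\quad |z|>r,\ x\in\bbR.
\end{equation}

For $P=(z,y)\in\calK$ let $P^*=(z,-y)$. Given a base point $x_0\in\bbR$, we define the Baker--Akhiezer function $\psi(P,\cdot)$ as the solution of \eqref{ode} with
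\begin{equation}\label{data}
\psi(P,x_0)=F(z,x_0),\quad \psi'(P,x_0)=iy+\tfrac12F'(z,x_0),
\end{equation}
and we write $\Psi=(\psi,\psi')$. This normalization avoids poles: for fixed $x$, both components of $\Psi$ have the form $\alpha(z)+\beta(z)y$ with $\alpha,\beta$ entire.

\begin{lemma}\label{lBA}
Assume Hypothesis \ref{hyp}. Then
\begin{equation}\label{product}
\psi(P,\cdot)\odot\psi(P^*,\cdot)=F(z,x_0)X(z,\cdot).
\end{equation}
For each $z$ there is a base point with $F(z,x_0)\neq0$. For such base points,
\begin{equation}\label{first}
F\psi'=\big(iy+\tfrac12F'\big)\psi,
\end{equation}
and passing from one of them to another multiplies $\psi(P,\cdot)$ by a nonzero constant.
\end{lemma}

\begin{proof}
Both sides of \eqref{product} solve \eqref{system}, and they agree at $x_0$ by \eqref{defR}. If $F(z,\cdot)$ vanished identically, so would $X(z,\cdot)$, contrary to Lemma \ref{lX}. Write $\psi_*=\psi(P^*,\cdot)$ and $F_0=F(z,x_0)\neq 0$. Adding the Wronskian $\psi'\psi_*-\psi\psi_*'=2iyF_0$ to $(\psi\psi_*)'=F_0F'$ gives $\psi'\psi_*=F_0(iy+\frac12F')$. Multiplying by $\psi$ and using $\psi\psi_*=F_0F$, we get \eqref{first}. The last claim follows by evaluating \eqref{first} at the new base point.
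\end{proof}

For $|z|>r$, equations \eqref{large} and \eqref{first} give
\begin{equation}\label{phi}
\psi(P,x)=F(z,x_0)\exp\int_{x_0}^x\phi(P,s)\,ds,\quad
\phi=\frac{iy+\frac12F'}{F}=\frac{iy}{z^n}+O\big(|z|^{-1/2}\big),
\end{equation}
where the error estimate, as $z\to\infty$, is uniform in $x$.

\section{Growth of solutions and the diagonal Green's function}\label{s3}

In this section we determine the size of $\Psi$ up to a bounded factor. The following lemma is the heart of the paper.

\begin{lemma}\label{lkey}
Assume Hypothesis \ref{hyp} and let $x_0=0$. Then
\[
|\Psi(P,x+t)|\,|\Psi(P^*,x)|\,|\Psi(P^*,t)|
\]
is bounded for $x,t\in\bbR$ and $P$ in any compact subset of $\calK$.
\end{lemma}

\begin{proof}
Fix $x,t\in\bbR$ and orders of derivatives $a,b,c\in\{0,1\}$, and consider
\[
q(P)=\psi^{(a)}(P,x+t)\,\psi^{(b)}(P^*,x)\,\psi^{(c)}(P^*,t)=\alpha(z)+\beta(z)y,
\]
where $\alpha,\beta$ are entire. When we insert \eqref{phi}, the leading terms of the three exponents add up to $iyz^{-n}\big((x+t)-x-t\big)=0$. Hence $q(P)=O(|z|^{3n+3/2})$ as $z\to\infty$, on both sheets. By Liouville's theorem,
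\[
\alpha=\frac{q(P)+q(P^*)}{2},\quad \beta=\frac{q(P)-q(P^*)}{2y}
\]
are polynomials of degree at most $3n+1$. The implied constant above depends on $x$ and $t$, but this degree bound does not.

By \eqref{product}, the polynomial
\[
\alpha^2-R\beta^2=q(P)q(P^*)
\]
equals $F(z,0)^3$ times three factors, each of them $F$ or $G$, evaluated at $x+t$, $x$, and $t$. By Lemma \ref{lX}, its coefficients are bounded independently of $x$ and $t$.

Since $R$ has odd degree, $\alpha^2-R\beta^2$ is nonzero for \emph{every} pair of polynomials $(\alpha,\beta)\neq(0,0)$. Let $\|\cdot\|$ be the largest modulus of a coefficient. Pairs of degree at most $3n+1$ form a finite-dimensional space, whose unit sphere is compact. By homogeneity, all such pairs satisfy
\[
\|\alpha\|^2+\|\beta\|^2\leq C\,\|\alpha^2-R\beta^2\|
\]
with $C$ depending only on $R$. Thus the coefficients of our $\alpha$ and $\beta$ are bounded independently of $x$ and $t$. Taking the maximum over $a,b,c$ completes the proof.
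\end{proof}

\begin{theorem}\label{tgrowth}
Assume Hypothesis \ref{hyp}. There is a harmonic function $u\colon\calK\to\bbR$ with $u(P^*)=-u(P)$ such that, whenever $F(z,x_0)\neq0$,
\begin{equation}\label{growth}
C^{-1}e^{u(P)x}\leq|\Psi(P,x)|\leq Ce^{u(P)x},\quad x\in\bbR,
\end{equation}
for some $C=C(P,x_0)>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lBA}, the open sets $U_{x_0}=\{P\in\calK\,|\,F(z,x_0)\neq0\}$ cover $\calK$, and an exponent for which \eqref{growth} holds cannot depend on $x_0$. So it suffices to construct $u$ on each $U_{x_0}$. Translating $V$, we may take $x_0=0$.

The function $\ell(P,x)=\log|\Psi(P,x)|$ is continuous on $U_0\times\bbR$ and subharmonic in $P$. On any compact subset of $U_0$ invariant under $P\mapsto P^*$, there is a constant $C$ such that, for all $x,t\in\bbR$,
\begin{align}
\ell(P,x+t)+\ell(P^*,x)+\ell(P^*,t)&\leq C,\label{upper}\\
\ell(P,x)+\ell(P^*,x)&\geq-C.\label{lower}
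\end{align}
Here \eqref{upper} is Lemma \ref{lkey}. Inequality \eqref{lower} follows from Lemma \ref{lX}, since \eqref{product} gives $2|\Psi(P,x)||\Psi(P^*,x)|\geq|F(z,0)||X(z,x)|$. Write down \eqref{upper} at $P$ and at $P^*$, and use \eqref{lower} to remove $\ell(P^*,\cdot)$ from both. The result is
\begin{equation}\label{additive}
|\ell(P,x+t)-\ell(P,x)-\ell(P,t)|\leq3C.
\end{equation}

Following Hyers, set $\ell_j(P,x)=2^{-j}\ell(P,2^jx)$. Then $|\ell_{j+1}-\ell_j|\leq3C\,2^{-j-1}$ by \eqref{additive}. So $\ell_j$ converges, uniformly in $x$ and locally uniformly in $P$, to a function within $3C$ of $\ell$. The limit is continuous, and by \eqref{additive} it is additive in $x$. It therefore equals $u(P)x$ for some real $u(P)$, which proves \eqref{growth}.

Taking $x=1$ and $x=-1$, we see that both $u$ and $-u$ are locally uniform limits of subharmonic functions. Hence $u$ is harmonic. Finally, \eqref{lower} gives $(u(P)+u(P^*))x\geq0$ for all $x$, so $u(P^*)=-u(P)$.
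\end{proof}

It remains to express $u$ through $g$. By \eqref{meang}, $\omega=\langle g(P,\cdot)\rangle\,dz$ is a holomorphic differential on $\calK$, since $dz/y$ is one.

\begin{lemma}\label{lmean}
Assume Hypothesis \ref{hyp}. The function $w(P)=-\frac12\langle g(P,\cdot)^{-1}\rangle$, $|z|>r$, continues analytically along every path in $\calK$, and every continuation satisfies
\begin{equation}\label{wu}
dw=\omega,\quad \Re w=u.
\end{equation}
In particular, $\Sigma=\{z\in\bbC\,|\,u(z,y)=0\}$, and $\Sigma$ contains every $E_m$. Moreover, for $|z|>r$, $w^2$ is a holomorphic function of $z$, and
\begin{equation}\label{winf}
-w^2=z-\langle V\rangle+O(z^{-1}),\quad z\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $|z|>r$. By Lemma \ref{lX} and \eqref{large}, $1/F$ and $\phi$ are holomorphic in $P$ with values in $AP(\bbR)$. Also $\langle F'/F\rangle=0$, because $\log(z^{-n}F)$ is bounded. Hence
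\[
w=\langle iy/F\rangle=\langle\phi\rangle,
\]
and comparing \eqref{phi} with \eqref{growth} gives $\Re w=u$. Next, $\phi=\psi'/\psi$ satisfies $\phi'+\phi^2=V-z$. Differentiate this in $z$, multiply by $F$, and use $2F\phi=2iy+F'$ to get
\[
(F\phi_z)'+2iy\,\phi_z=-F.
\]
Since $F\phi_z$ is bounded in $x$, taking mean values gives $2iy\,w_z=-\langle F\rangle$, that is, $dw=\omega$.

Integration of $\omega$ now continues $w$ along any path in $\calK$. The identity $\Re w=u$ persists along the path, because both sides are harmonic. At $P=(E_m,0)$ we have $P=P^*$ and hence $u(P)=0$.

Finally, $-w^2=R\,\langle1/F\rangle^2$ depends only on $z$. Since $F'$ and $F''$ have degree less than $n$ and bounded coefficients, \eqref{defR} gives $(y/F)^2=z-V+O(z^{-1})$ uniformly in $x$. Therefore $y/F=z^{1/2}\big(1-V/(2z)+O(z^{-2})\big)$, where $z^{1/2}$ is the root asymptotic to $yz^{-n}$. Averaging and squaring yields \eqref{winf}.
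\end{proof}

\section{The spectrum of $H$}\label{s4}

In this section we prove Theorem \ref{main}. We first identify the spectrum and then describe its shape.

\begin{theorem}
Assume Hypothesis \ref{hyp}. Then parts $(i)$--$(iii)$ of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
Fix $P=(z,y)\in\calK$ and a base point with $F(z,x_0)\neq0$.

Suppose $z\notin\Sigma$. Then $y\neq0$, and we may choose its sign so that $u(P)<0$. By \eqref{growth}, $\Psi(P,\cdot)$ decays at $+\infty$ and grows at $-\infty$, while $\Psi(P^*,\cdot)$ does the opposite. So $(f,f')$ is unbounded for every solution $f\neq0$ of \eqref{ode}. Then $f$ itself is unbounded, since otherwise $f''$, and hence $f'$, would be bounded. As $H^{2,2}(\bbR)\subset L^\infty(\bbR)$, the operator $H-z$ is injective. Again by \eqref{growth}, the kernel
\begin{equation}\label{green}
\frac{\psi(P,\max(x,t))\,\psi(P^*,\min(x,t))}{-2iyF(z,x_0)},
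\end{equation}
whose denominator is the Wronskian and whose diagonal is $g(P,x)$, is $O(e^{u(P)|x-t|})$. It thus maps each $h\in L^2(\bbR)$ to some $f\in L^2(\bbR)$. Differentiation gives $-f''+(V-z)f=h$, so $f\in H^{2,2}(\bbR)$. Hence $z\notin\sigma(H)$.

Suppose $z\in\Sigma$. By \eqref{growth}, $|\Psi(P,\cdot)|$ is bounded and bounded away from zero. In particular, $\psi=\psi(P,\cdot)$ is a nonzero bounded solution. Take $\chi\in C_0^\infty(\bbR)$ with $\chi=1$ on $[-1,1]$, and let $h_s=\chi(\cdot/s)\psi$ for $s\geq1$. Then
\[
\|(H-z)h_s\|_2=\big\|2s^{-1}\chi'(\cdot/s)\psi'+s^{-2}\chi''(\cdot/s)\psi\big\|_2=O\big(s^{-1/2}\big),
\]
whereas $\|h_s\|_2\geq\|\psi\|_{L^2(-1,1)}>0$. So $z\in\sigma_{\rm ap}(H)$. This proves $(ii)$ and $\sigma(H)=\sigma_{\rm ap}(H)$. Further, if $f\in H^{2,2}(\bbR)$ solves \eqref{ode}, then the constant $f\psi'-f'\psi$ is square integrable and hence zero. So $(f,f')$ is a square integrable multiple of $\Psi(P,\cdot)$, which forces $f=0$.

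Thus $H$ has no eigenvalues. By complex conjugation, neither has $H^*=-d^2/dx^2+\overline V$. So $H-z$ is always injective with dense range. For $z\in\sigma(H)$ this range is a proper subspace and therefore not closed. This proves $(i)$.

Finally, each point of $\sigma_{\rm ap}(H)$ is a limit of numbers $(f,Hf)=\|f'\|_2^2+\int V|f|^2$ with $\|f\|_2=1$. These numbers satisfy \eqref{strip}, which proves $(iii)$.
\end{proof}

The remaining assertions concern only the zero set of $u$. We begin with its local form.

\begin{lemma}\label{lstar}
Assume Hypothesis \ref{hyp}. Let $z_0\in\Sigma$, and suppose exactly $N\geq 0$ of the $\wti\lambda_j$ equal $z_0$. Put $k=2N+1$ if $R(z_0)=0$, and $k=2N+2$ otherwise. Then there is a conformal coordinate $\xi$ centered at $z_0$ in which $\Sigma$ is given by $\xi^k\in[0,\infty)$. Near infinity there is a conformal coordinate $\xi=z-\langle V\rangle+O(z^{-1})$ in which $\Sigma$ is given by $\xi\in(0,\infty)$.
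\end{lemma}

\begin{proof}
Let $P_0\in\calK$ lie over $z_0$. Since $u(P_0)=0$, \eqref{wu} gives $u=\Re v$ near $P_0$, where $v(P)=\int_{P_0}^P\omega$. By \eqref{meang}, $\omega$ is $(z-z_0)^{k/2-1}dz$ times a function of $z$ that is holomorphic and nonzero at $z_0$. Termwise integration gives $-v^2=(z-z_0)^kh(z)$, with $h$ holomorphic and $h(z_0)\neq0$. Since $\Re v=0$ if and only if $-v^2\in[0,\infty)$, we can take $\xi=(z-z_0)h(z)^{1/k}$. Near infinity take $\xi=-w^2$ and use \eqref{winf}.
\end{proof}

\begin{theorem}
Assume Hypothesis \ref{hyp}. Then parts $(iv)$--$(vii)$ of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
We start with $(vii)$. The function $|u|$ depends only on $z$ and is continuous on $\bbC$. It vanishes on $\Sigma$ and is positive and harmonic off $\Sigma$. By the maximum principle, $\bbC\backslash\Sigma$ has no bounded component. In the coordinate $\xi$ at infinity, every unbounded component meets $\{|\xi|>\rho\}\backslash(\rho,\infty)$, which for large $\rho$ is a connected subset of $\bbC\backslash\Sigma$. So the open set $\bbC\backslash\Sigma$ is connected, hence path-connected.

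By Lemma \ref{lstar}, near each of its points the compact subset $\Sigma\cup\{\infty\}$ of the Riemann sphere is a star of $k$ analytic rays with equal angles $2\pi/k$, where $k=1$ at infinity. Call a point a vertex if $k\neq2$. The vertices are infinity, the $E_m$, and those $\wti\lambda_j$ that lie in $\Sigma$. The rays pair up into two or more analytic curves through the center exactly when $k$ is even and $k\geq4$. This gives $(v)$ and $(vi)$; Example \ref{ex} shows that crossings do occur.

To prove $(iv)$, remove a small open star around each vertex. What remains is a compact one-dimensional analytic manifold with boundary. It is thus a finite disjoint union of Jordan curves and of arcs ending at tips of the removed rays. Putting the rays back extends each arc to one that joins two vertices. Now $\Sigma$ contains no Jordan curve, since it has empty interior and connected complement. So only arcs occur, and none has both ends at the same finite vertex. Exactly one end goes to infinity, since $k=1$ there. The arcs are therefore simple. Parameterized by arc length, they are analytic up to and including their finite endpoints, because each ray is part of a straight line in the coordinate $\xi$.

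Near infinity, $\Sigma$ is the curve $z=\xi+\langle V\rangle+O(\xi^{-1})$, $\xi>\rho$, along which $dz/d\xi\to1$. Using $s=\Re z$ as the parameter gives \eqref{tail}.
\end{proof}

\appendix
\section{An explicit crossing}\label{sA}

Gesztesy and Weikard \cite{GW95} found Lam\'e potentials with crossing spectral arcs; see also \cite{HHV17}. For completeness we check the case of a square lattice.

\begin{example}\label{ex}
Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice generated by $1\pm i$, whose invariants satisfy $g_2<0$ and $g_3=0$. The potential $V(x)=2\wp(x+i/2)$ is smooth and has period $2$. It satisfies Hypothesis \ref{hyp} with $n=1$ and
\[
F(z,x)=z+\wp(x+i/2),\quad R(z)=z\big(z^2-g_2/4\big).
\]
The symmetry $\zeta(ix)=-i\zeta(x)$ and Legendre's relation give $\zeta(x+1\pm i)-\zeta(x)=\pi/(1\pm i)$. Hence $\zeta(x+2)-\zeta(x)=\pi$, and $\wp=-\zeta'$ yields $\wti\lambda_1=\pi/2$. Since $R>0$ on $(0,\infty)$, the differential $\omega=i(z-\pi/2)\,dz/(2y)$ is purely imaginary along this half-line. As $u$ vanishes over the branch point $0$, \eqref{wu} shows that $[0,\infty)\subset\Sigma$. By Lemma \ref{lstar}, a second spectral arc crosses $[0,\infty)$ at $\pi/2$, at a right angle.
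\end{example}

\begin{thebibliography}{99}

\bibitem{Ap80} P.~E.~Appell, \emph{Sur la transformation des \'equations diff\'erentielles lin\'eaires}, C. R. Acad. Sci. Paris \textbf{91}, 211--214 (1880).

\bibitem{BG05} V.~Batchenko and F.~Gesztesy, \emph{On the spectrum of Schr\"odinger operators with quasi-periodic algebro-geometric KdV potentials}, J. Analyse Math. \textbf{95}, 333--387 (2005). Numbering refers to arXiv:math/0312200.

\bibitem{BG05a} V.~Batchenko and F.~Gesztesy, \emph{On the spectrum of Jacobi operators with quasi-periodic algebro-geometric coefficients}, Int. Math. Res. Papers (2005); arXiv:math/0506138.

\bibitem{CS83} W.~Craig and B.~Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50}, 551--560 (1983).

\bibitem{Ea73} M.~S.~P.~Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, Edinburgh, 1973.

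\bibitem{GH03} F.~Gesztesy and H.~Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions. Vol.~I}, Cambridge Univ. Press, Cambridge, 2003.

\bibitem{GW95} F.~Gesztesy and R.~Weikard, \emph{Floquet theory revisited}, in \emph{Differential Equations and Mathematical Physics}, I.~Knowles (ed.), International Press, Boston, 1995, pp.~67--84.

\bibitem{HHV17} W.~A.~Haese-Hill, M.~A.~Halln\"as, and A.~P.~Veselov, \emph{On the spectra of real and complex Lam\'e operators}, SIGMA \textbf{13}, 049, 23 pp. (2017).

\bibitem{Hy41} D.~H.~Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. USA \textbf{27}, 222--224 (1941).

\bibitem{IM75} A.~R.~Its and V.~B.~Matveev, \emph{Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation}, Theoret. Math. Phys. \textbf{23}, 343--355 (1975).

\bibitem{Jo86} R.~Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61}, 54--78 (1986).

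\bibitem{JM82} R.~Johnson and J.~Moser, \emph{The rotation number for almost periodic potentials}, Commun. Math. Phys. \textbf{84}, 403--438 (1982).

\bibitem{Kr77} I.~M.~Krichever, \emph{Integration of nonlinear equations by the methods of algebraic geometry}, Funct. Anal. Appl. \textbf{11}, 12--26 (1977).

\bibitem{No74} S.~P.~Novikov, \emph{The periodic problem for the Korteweg--de Vries equation}, Funct. Anal. Appl. \textbf{8}, 236--246 (1974).

\bibitem{Ro63} F.~S.~Rofe-Beketov, \emph{The spectrum of non-selfadjoint differential operators with periodic coefficients}, Sov. Math. Dokl. \textbf{4}, 1563--1566 (1963).

\bibitem{Se60} M.~I.~Serov, \emph{Certain properties of the spectrum of a non-selfadjoint differential operator of the second kind}, Sov. Math. Dokl. \textbf{1}, 190--192 (1960).

\end{thebibliography}
\end{document}
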